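\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\title{\bfseries Leading constants and a counterexample for Duke--Erd\H{o}s--R\"odl problems on cycle-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is $C_6$-connected when each pair of its edges is contained in one of its cycles of length four or six. It is strongly $C_6$-connected when, in addition, each pair of adjacent edges is contained in a four-cycle. Let $f_3(n,m)$ and $g_3(n,m)$ be the numbers of edges that can be guaranteed in subgraphs of these two kinds when the host graph has $n$ vertices and $m$ edges. Gao and Zhao recently proved that $f_3(n,\lfloor n^{2-\beta}\rfloor)=\Theta(n^{2-3\beta})$ for $0<\beta\le2/3$. We take this theorem further in two directions.
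\begin{itemize}
\item First, we find the leading constant: $f_3(n,\lfloor n^{2-\beta}\rfloor)$ is asymptotic to $8n^{2-3\beta}$ for $0<\beta<1/2$ and to $24n^{2-3\beta}$ for $1/2<\beta<2/3$.
\item Second, Duke, Erd\H{o}s and R\"odl asked in 1984 whether the order $n^{2-3\beta}$ can also be guaranteed for strongly $C_6$-connected subgraphs. We show that this fails by a power of $n$, however small $\beta>0$ is. We also determine the order of $g_3(n,\lfloor n^{2-\beta}\rfloor)$ for $1/3<\beta<1/2$.
\end{itemize}
The first result rests on blow-ups of random graphs and a refined count of paths. The second combines random lifts with an intersection theorem for a family of spheres and residue classes.
\end{abstract}

\section{Introduction}\label{sec:introduction}
We work with finite simple graphs and with arbitrary, not necessarily induced, subgraphs. For a graph $G$, the symbols $e(G)$, $\delta(G)$, $N_G(x)$ and $d_G(x)$ stand for its number of edges, its minimum degree, and the neighborhood and degree of a vertex $x$. We drop the subscript when the graph is clear, and put $N[x]=N(x)\cup\{x\}$. Also, $[t]=\{1,\ldots,t\}$, $\mathbb Z_q=\mathbb Z/q\mathbb Z$, and $\log$ is the natural logarithm.

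A graph $H$ is \emph{$C_6$-connected} if any two distinct edges belong to a common four-cycle or six-cycle of $H$. It is \emph{strongly $C_6$-connected} if, moreover, any two edges with a common end belong to a common four-cycle of $H$. Define
\[
f_3(n,m):=\min_G\,\max\{e(H):H\subseteq G\text{ is $C_6$-connected}\},
\]
where $G$ ranges over graphs with $n$ vertices and $m$ edges. Define $g_3(n,m)$ in the same way with strongly $C_6$-connected subgraphs. To bound either function from above, it is enough to give a host graph with at most $n$ vertices and at least $m$ edges, since one can then delete edges and add isolated vertices.

The study of these functions goes back to Duke and Erd\H{o}s~\cite{DukeErdos}. Duke, Erd\H{o}s and R\"odl~\cite{DER1984} found that $f_3(n,\lfloor n^{2-\beta}\rfloor)$ has order $n^{2-3\beta}$ when $0<\beta<1/2$. Gao and Zhao~\cite{GaoZhao} extended this to the optimal range $0<\beta\le2/3$. For $\beta<2/3$, their lower and upper bounds carry the constants $1/64+o(1)$ and $580800$. Our first theorem replaces the order of magnitude by an asymptotic formula.

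\begin{theorem}\label{thm:constant}
Let $m=m(n)$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m/n^{3/2}\to\infty$ and $m=o(n^2)$, then $f_3(n,m)=(8+o(1))\,m^3/n^4$.
\item If $m\ge n^{4/3}(\log n)^{10}$ and $m=o(n^{3/2})$, then $f_3(n,m)=(24+o(1))\,m^3/n^4$.
\end{enumerate}
\end{theorem}

The quantity $8m^3/n^4$ is the number of three-edge paths between two vertices of a random graph. In the sparse range such paths are mostly internally disjoint, so each contributes three edges. In the dense range their end edges are shared, and only the middle edges count. The theorem covers every fixed $\beta\in(0,2/3)$ except $\beta=1/2$. There our proofs place the constant between $8$ and $24$, and at $\beta=2/3$ they give $f_3(n,\lfloor n^{4/3}\rfloor)\ge24$ for large $n$. We do not determine the constant at these two points.

Our second theorem concerns the strong version. Duke, Erd\H{o}s and R\"odl~\cite{DER1984} proved the lower bound $g_3(n,\lfloor n^{2-\beta}\rfloor)=\Omega(n^{2-5\beta})$ and asked whether $5$ can be replaced by $3$. The question is repeated by Chung and Graham~\cite{ChungGraham} and by Fox and Sudakov~\cite{FoxSudakov}, who solved the companion problem for eight-cycles. In its weakest form it reads as follows.

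\begin{problem}\label{prob:strong}
Is $g_3(n,\lfloor n^{2-\beta}\rfloor)=\Omega_\beta(n^{2-3\beta})$ for all sufficiently small $\beta>0$?
\end{problem}

Li~\cite{Li} recently showed that the bound fails for $1/3\le\beta<1/2$. He constructed graphs with $\Theta(n^{2-\beta})$ edges whose strongly $C_6$-connected subgraphs have $O(n^{2-3\beta}/(\log n)^2)$ edges. His result does not reach small $\beta$. We answer Problem~\ref{prob:strong} in the negative and find the true order for $1/3<\beta<1/2$.

\begin{theorem}\label{thm:strong}
Let $\beta$ be fixed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\beta\le1/3$, then for all sufficiently large $n$,
\[
g_3(n,\lfloor n^{2-\beta}\rfloor)\le n^{2-3\beta-c\beta^2},\qquad\text{where }c=10^{-5}.
\]
\item If $1/3<\beta<1/2$, then $g_3(n,\lfloor n^{2-\beta}\rfloor)=\Theta_\beta(n^{1-2\beta})$.
\end{enumerate}
\end{theorem}

Since $g_3$ is nondecreasing in $m$, part~(ii) gives $g_3(n,\lfloor n^{2-\beta}\rfloor)=n^{o(1)}$ for $1/2\le\beta<2/3$. Hence $g_3$ is smaller than $f_3$ by a power of $n$ throughout $0<\beta<2/3$. The host graphs are bipartite, so allowing odd cycles in the definition would not change this conclusion. For $\beta\le1/3$ the correct exponent of $g_3$ remains unknown; it lies between $2-5\beta$ and $2-3\beta-c\beta^2$.

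Several ingredients come from earlier work. Counting three-edge paths, and projecting a subgraph of a blow-up to the underlying graph, follow Gao and Zhao~\cite{GaoZhao}. Random lifts of complete bipartite graphs were used for the strong problem by Li~\cite{Li}. Using spheres to make solutions unique is Behrend's idea~\cite{Behrend}, which entered graph theory through Ruzsa and Szemer\'edi~\cite{RuzsaSzemeredi}; see also~\cite{AMS}. We combine it with the familiar device of checking an integer identity modulo several small primes.

Theorem~\ref{thm:constant} is proved in Section~\ref{sec:constant} and Theorem~\ref{thm:strong} in Section~\ref{sec:strong}. The two sections can be read independently.

\section{Proof of Theorem~\ref{thm:constant}}\label{sec:constant}
\subsection{Local structure}
We need one way of producing $C_6$-connected graphs and one property that they all share. The first is contained in the proof of~\cite[Proposition~2.6]{GaoZhao}. It relies on~\cite[Lemma~2.1]{GaoZhao}: a bipartite graph of minimum degree at least two is $C_6$-connected if any two vertices in the same class have a common neighbor.

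\begin{lemma}\label{lem:rooted}
Let $x\ne y$ be vertices of $G$, and let $U\subseteq N(x)\setminus\{y\}$ and $V\subseteq N(y)\setminus\{x\}$ be disjoint. If $s$ edges join $U$ to $V$, then $G$ has a $C_6$-connected subgraph with at least $s$ edges.
\end{lemma}

\begin{proof}
Assume $s\ge2$, and discard the vertices of $U\cup V$ that meet none of the $s$ edges. If $|U|=1$ or $|V|=1$, then $G$ contains $K_{2,s}$, which is $C_6$-connected. Otherwise add to the $s$ edges those from $x$ to $U$ and from $y$ to $V$. The resulting graph has classes $\{x\}\cup V$ and $\{y\}\cup U$ and satisfies the criterion just quoted.
\end{proof}

Call a graph without isolated vertices \emph{linked} if, for each vertex $z$ and each edge $e$, some neighbor of $z$ is adjacent to an end of $e$.

\begin{lemma}\label{lem:linked}
A $C_6$-connected graph without isolated vertices is linked, and so is its image under any graph homomorphism.
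\end{lemma}

\begin{proof}
The condition is trivial when $z$ is an end of $e$. Otherwise $z$ and $e$ lie on a cycle of length four or six, and one end of $e$ is at distance two from $z$ along it. Homomorphisms preserve the condition.
\end{proof}

\subsection{The random construction}
Fix a constant $\lambda_0>0$. In the next two statements $N\to\infty$, and $p=p(N)$ satisfies
\[
Np^2\le\lambda_0,\qquad T:=N^2p^3\ge L^{30},\qquad\text{where }L=\log N.
\]
Put $r=\lceil L^2\rceil$. If $M$ is a matching with $10r$ edges, a \emph{hub} of $M$ is a vertex adjacent to an end of more than $8r$ of these edges.

\begin{lemma}\label{lem:random}
With probability tending to one, $R\sim G(N,p)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All degrees are $(1+o(1))Np$, two distinct vertices have at most $L$ common neighbors, and there is no $K_6$.
\item For all vertices $x,y$, possibly equal, at most $(1+o(1))T$ edges of $R-\{x,y\}$ join $N(x)$ to $N(y)$.
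\item Let $M=\{e_1,\ldots,e_{10r}\}$ be any matching in $R$, and consider the vertices that have a common neighbor with an end of every $e_i$. All but at most $L^{12}$ of them are adjacent to a hub of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Assertions (i) and (ii).} The degree estimate is Chernoff's bound. A given pair has more than $L$ common neighbors with probability at most $(e\lambda_0/L)^L=o(N^{-2})$. The expected number of copies of $K_6$ is at most $N^6p^{15}=o(1)$. For (ii), expose the edges at $x$ and $y$. When their degrees are $(1+o(1))Np$, the count is binomial with mean at most $(1+o(1))T$. As $T/L\to\infty$, Chernoff's bound allows a union bound over $x,y$.

\emph{Assertion (iii).} Suppose that (i) holds and (iii) fails for $M$. Let $A$ be the vertex set of $M$, and put
\[
W=A\cup\{w:|N(w)\cap A|\ge2\},\qquad Z_0=W\cup\{z:|N(z)\cap W|\ge2\}.
\]
By (i), $|W|=O(L^5)$ and $|Z_0|=O(L^{11})$. Let $P_i$ consist of the vertices outside $W$ that are adjacent to an end of $e_i$. The sets $P_i$ are disjoint, and each has size at most $3Np$.

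There are distinct vertices $z_1,\ldots,z_r\notin Z_0$, none adjacent to a hub, each having a common neighbor with an end of every $e_i$. Let $w_j$ be the unique neighbor of $z_j$ in $W$, or $w_j=z_j$ if there is none. Let $I_j$ be the set of indices $i$ such that none of $w_j,z_1,\ldots,z_r$ is adjacent to an end of $e_i$. Since $w_j$ is not a hub and each of $z_1,\ldots,z_r$ has at most one neighbor in $A$, we have $|I_j|\ge10r-8r-r=r$. For $i\in I_j$, a common neighbor of $z_j$ and an end of $e_i$ differs from $w_j$, so it lies outside $W$. Thus
\begin{equation}\label{eq:hits}
z_j\text{ has a neighbor in }P_i\qquad\text{for all }j\in[r]\text{ and }i\in I_j.
\end{equation}

We show that such a configuration is unlikely. There are at most $N^{22r}$ choices for the pairs $e_i$ and the vertices $z_j,w_j$. Fix one, and expose all pairs of vertices that meet $A$. This determines $W$, the $P_i$ and the $I_j$. We need only consider outcomes with all $|P_i|\le3Np$ and all $|I_j|\ge r$. For $i\in I_j$, the set $P_i$ contains none of $z_1,\ldots,z_r$. Hence the events in~\eqref{eq:hits} depend on disjoint sets of unexposed pairs. Each has probability at most $1-(1-p)^{3Np}\le1-e^{-4\lambda_0}$. The total probability is therefore at most $N^{22r}\exp(-e^{-4\lambda_0}r^2)=o(1)$.
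\end{proof}

\begin{proposition}\label{prop:linked}
Let $R$ be as in Lemma~\ref{lem:random}. Every linked subgraph $J\subseteq R$ satisfies
\[
e(J)\le(1+o(1))T+6Np.
\]
If $\delta(J)\ge2$, then also $e(J)\le(3+o(1))T$.
\end{proposition}

\begin{proof}
All neighborhoods $N(\cdot)$ in this proof are taken in $R$.

\smallskip\noindent\emph{No matching with $10r$ edges.}
In this case $J$ has a vertex cover $C$ with $|C|\le20r$. There are $O(L^4)$ edges inside $C$. By the codegree bound, $\sum_{v\notin C}d_J(v)(d_J(v)-1)\le|C|^2L$. Thus all but $O(L^5)$ edges of $J$ have the form $cv$ with $c\in C$, $v\notin C$ and $d_J(v)=1$. There are no such edges if $\delta(J)\ge2$.

Let $cv$ and $c'v'$ be two such edges with $c\ne c'$. The only neighbor of $v$ in $J$ is $c$, so $c$ is joined in $J$ to $c'$ or $v'$. The latter is impossible. Hence the vertices $c$ that occur form a clique, and there are at most five of them. Both bounds follow.

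\smallskip\noindent\emph{A matching with $10r$ edges.}
Such a matching has at most two hubs: three hubs would together have at least $24r-3L>20r$ neighbors among its $20r$ vertices.

Suppose first that $J$ has a matching with $10r$ edges inside $N(x)$ for some $x\in V(R)$. By the codegree bound, $x$ is its only hub, and we put $y=x$. If there is no such $x$, take any matching of this size in $J$, and choose $x,y$ so that $\{x,y\}$ contains its hubs. Since $J$ is linked, Lemma~\ref{lem:random}(iii) gives in both cases
\[
V(J)\subseteq N(x)\cup N(y)\cup Z,\qquad |Z|\le L^{12}.
\]
Let $J'=J-\{x,y\}$. At most $|Z|(2L+|Z|)=o(T)$ edges of $J'$ meet $Z$. At most $(1+o(1))T$ edges of $J'$ join $N(x)$ to $N(y)$. If $x\ne y$, then the edges of $J$ inside $N(x)$ are covered by $20r$ vertices of $N(x)$, each having at most $L$ neighbors in $N(x)$. The same holds for $N(y)$. Therefore
\[
e(J')\le(1+o(1))T.
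\]
At most $3Np$ edges meet $\{x,y\}$, which proves the first bound.

If $\delta(J)\ge2$, then every vertex outside $\{x,y\}$ that sends exactly one edge of $J$ to $\{x,y\}$ is an end of an edge of $J'$. At most $L$ vertices send two. Hence $e(J)\le3e(J')+2L+1$, proving the second bound.
\end{proof}

\begin{proposition}\label{prop:upper}
If $m/n^{3/2}\to\infty$ and $m=o(n^2)$, then $f_3(n,m)\le(8+o(1))m^3/n^4$. If $m\ge n^{4/3}(\log n)^{10}$ and $m=O(n^{3/2})$, then $f_3(n,m)\le(24+o(1))m^3/n^4$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and put $p=2(1+\varepsilon)m/n^2$, so that $n^2p^3=8(1+\varepsilon)^3m^3/n^4$.

For the second assertion, take $R$ as above with $N=n$. It has at least $m$ edges for large $n$. After isolated vertices are removed, a $C_6$-connected subgraph with at least two edges is linked and has minimum degree at least two. By Proposition~\ref{prop:linked}, it has at most $(3+o(1))n^2p^3$ edges.

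For the first assertion, put $N=\lceil1/(\varepsilon p^2)\rceil$. Then $N\to\infty$, $N=o(n)$ and $Np^2\to1/\varepsilon$. In particular $T=\Theta(\sqrt N)$, so the hypotheses on $p$ hold, and $Np\le\varepsilon T$. Replace each vertex of $R$ by $t=\lfloor n/N\rfloor$ copies and each edge by $K_{t,t}$. The new graph has at most $n$ vertices and $(1/2+o(1))n^2p\ge m$ edges. Let $H$ be a $C_6$-connected subgraph without isolated vertices. Its image $J$ in $R$ is linked by Lemma~\ref{lem:linked}, and so
\[
e(H)\le t^2e(J)\le(1+6\varepsilon+o(1))\,t^2N^2p^3\le(1+6\varepsilon+o(1))\,n^2p^3.
\]
Both assertions follow because $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The lower bound and completion of the proof}
Passing to a bipartite subgraph, as in~\cite{GaoZhao}, would lose a constant factor. Instead we show that few three-edge walks meet a triangle or a four-cycle in a harmful way, unless a larger subgraph is already available. We use the Blakley--Roy inequality~\cite{BlakleyRoy}: a graph with at most $n$ vertices and $s$ edges has at least $(2s)^3/n^2$ three-edge walks.

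\begin{proposition}\label{prop:lower}
If $m\ge\lfloor n^{4/3}\rfloor$ and $m=o(n^2)$, then $f_3(n,m)\ge(8-o(1))m^3/n^4$. If moreover $m=o(n^{3/2})$, then $f_3(n,m)\ge(24-o(1))m^3/n^4$.
\end{proposition}

\begin{proof}
Let $G$ have $n$ vertices and $m$ edges, and put $d=2m/n$ and $T=d^3/n=8m^3/n^4$. Let $F$ be the largest number of edges in a $C_6$-connected subgraph of $G$. We may assume that $F\le3T$.

Fix $0<\varepsilon<1/10$, and successively remove vertices of degree less than $\varepsilon d$. At least $(1-2\varepsilon)m$ edges remain, and we work in the remaining graph from now on. Write $c(u,v)=|N(u)\cap N(v)|$ and $D=\sum_ud(u)^2$. The number $\mathcal W$ of three-edge walks $xuvy$ satisfies
\begin{equation}\label{eq:walks}
\mathcal W\ge(1-2\varepsilon)^3n^2T,\qquad \mathcal W\ge\varepsilon dD.
\end{equation}

Two distinct vertices $x,y$ are joined by at most $4F$ three-edge paths. Indeed, assign each other vertex at random to $x$ or to $y$. A given path $xuvy$ has $u$ assigned to $x$ and $v$ to $y$ with probability $1/4$, and Lemma~\ref{lem:rooted} bounds the number of such paths by $F$. Consequently,
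\begin{equation}\label{eq:closed}
\text{at most $4Fd(u)$ three-edge paths start at $u$ and end in $N(u)$.}
\end{equation}

\smallskip\noindent\emph{Triangles.}
If $v\in N(u)$ and $w,y$ are distinct common neighbors of $u$ and $v$, then $uwvy$ is one of the paths in~\eqref{eq:closed}. Thus
\[
\sum_{v\in N(u)}c(u,v)(c(u,v)-1)\le4Fd(u).
\]
By convexity, the average of $c(u,v)$ over $v\in N(u)$ is at most $1+2\sqrt F$. The number of walks $xuvy$ with $y\in N[u]$ is therefore
\[
\sum_ud(u)\sum_{v\in N(u)}(1+c(u,v))\le(2+2\sqrt F)D.
\]
This is $o(\mathcal W)$ by~\eqref{eq:walks}, since $d\to\infty$ and $F\le3d^3/n=o(d^2)$. By symmetry, all but $o(\mathcal W)$ walks satisfy $y\notin N[u]$ and $x\notin N[v]$. Call these walks \emph{good}; they are paths.

Some pair $(x,y)$ is joined by at least $(1-o(1))\mathcal W/n^2$ good paths. Their middle edges join the disjoint sets $N(x)\setminus N[y]$ and $N(y)\setminus N[x]$. Lemma~\ref{lem:rooted} now gives $F\ge((1-2\varepsilon)^3-o(1))T$, which proves the first assertion.

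\smallskip\noindent\emph{Four-cycles.}
Suppose that $m=o(n^{3/2})$, so that $F=o(d)$. If a good path $xuvy$ has $c(u,y)\ge2$, choose a common neighbor $w\ne v$ of $u$ and $y$. Then $uwyv$ is one of the paths in~\eqref{eq:closed}, and it determines $u,v,y$. Hence at most $4FD=o(\mathcal W)$ good paths have $c(u,y)\ge2$. The same is true of those with $c(x,v)\ge2$.

Some pair $(x,y)$ is therefore joined by $s\ge((1-2\varepsilon)^3-o(1))T\ge2$ good paths with $c(u,y)=c(x,v)=1$. These paths are internally disjoint. Indeed, each of $u,v$ determines the other, and the vertex $u$ of one path cannot be the vertex $v$ of another because $u\notin N(y)$. Any two of the paths form a six-cycle, so their union is $C_6$-connected. It has $3s$ edges, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}.
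\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}
The strong condition enters only through the following observation, which also appears in~\cite{Li}.

\begin{lemma}\label{lem:two}
Let $H$ be a bipartite strongly $C_6$-connected graph with at least two edges and no isolated vertices. Then any two distinct vertices in the same class have at least two common neighbors.
\end{lemma}

\begin{proof}
The two vertices lie on a common four-cycle or six-cycle, so they have a common neighbor. The resulting two-edge path lies on a four-cycle, which supplies a second one.
\end{proof}

For part~(i), we start from a random lift in which such a subgraph must connect most pairs through one particular vertex. We then replace each vertex on that side by a large set $U$. The neighborhoods in $U$ come from a set system in which families that intersect pairwise in two points are unusually small.

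\subsection{Random lifts}
Let $\Gamma$ be an abelian group of order $S$, and let $\xi=(\xi_{ij})$ be an $a\times b$ matrix over $\Gamma$. Choose a set $I\subseteq[a]$ of rows, a set $J\subseteq[b]$ of columns, and labels $\alpha_i,\gamma_j\in\Gamma$ for $i\in I$ and $j\in J$. The bipartite graph with classes $I,J$ in which
\[
ij\text{ is an edge}\quad\Longleftrightarrow\quad\xi_{ij}=\alpha_i+\gamma_j
\]
is called a \emph{section} of $\xi$. From now on, $L=\log n$.

\begin{lemma}\label{lem:section}
Suppose that $(a+b)S\le n$ and that $\xi$ is uniformly random. With probability tending to one as $n\to\infty$, every section has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has at most $2|I||J|/S+2L(|I|+|J|)$ edges.
\item For $t\in\{2,3\}$, any $t$ distinct vertices of $J$ have at most $2a/S^{t-1}+4L$ common neighbors.
\item For each integer $h\ge1$, there is a set $J_0\subseteq J$ with $|J_0|\le h$ such that at most
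\[
12\left(\frac{|I|^2|J|}{S^2}+\frac{L^2|I|^2}{h}+L^2|J|\right)
\]
ordered pairs of vertices of $I$ have a common neighbor outside $J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A binomial variable $Z$ satisfies $\mathbb Ee^Z\le e^{2\mathbb EZ}$, and hence $\Pr(Z\ge2\mathbb EZ+x)\le e^{-x}$.

There are at most $n^s$ choices of labeled sets $I,J$ with $|I|+|J|=s$. Each violates (i) with probability at most $n^{-2s}$. Summing over $s\ge1$ proves (i).

A common neighbor $i$ of $j_1,\ldots,j_t$ satisfies $\xi_{ij_\ell}-\xi_{ij_1}=\gamma_{j_\ell}-\gamma_{j_1}$ for $2\le\ell\le t$. For fixed labeled columns, the number of such rows is binomial with mean $a/S^{t-1}$. There are at most $n^3$ choices of labeled columns, and each fails with probability at most $n^{-4}$. This proves (ii).

For (iii), list the degrees in $J$ as $d_1\ge d_2\ge\cdots$, and let $J_0$ consist of the first $\min\{h,|J|\}$ vertices. Applying (i) to $I$ and the first $\ell$ vertices gives
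\[
d_\ell\le\frac{2|I|}{S}+\frac{2L|I|}{\ell}+2L.
\]
The number of pairs in question is at most $\sum_{\ell>h}d_\ell^2$. The bound follows from $(x+y+z)^2\le3(x^2+y^2+z^2)$ and $\sum_{\ell>h}\ell^{-2}\le1/h$.
\end{proof}

\subsection{Spheres and residue classes}\label{sec:cells}
Fix an integer $k\ge2$, and let $Q>5k$ be a large integer. Put $M=Q^k$ and $q=5kQM^2$. Let $\Psi$ be the set of polynomials
\[
\psi(u)=\lambda\|u\|^2-\langle\mathbf c,u\rangle,\qquad\lambda\in[Q],\quad\mathbf c\in[QM]^k,
\]
in the variables $u=(u_1,\ldots,u_k)$. Note that $|\psi(u)|\le kQM^2$ on $[M]^k$. Let $\mathcal P$ be the set of primes in $(Q,2Q]$, so that $|\mathcal P|=\Theta(Q/\log Q)$. Define
\[
U=[M]^k\times\mathbb Z_q,\qquad W=\Psi\times\mathcal P,\qquad\Sigma=\mathbb Z_{2Q}^k\times\mathbb Z_q.
\]
For $w=(\psi,p)\in W$, define $\pi_w:U\to\Sigma$ by
\[
\pi_w(u,t)=\bigl(u\bmod p,\ \psi(u)+t\bigr).
\]
Here each coordinate of $u$ is reduced to $\{0,\ldots,p-1\}$ and then regarded as an element of $\mathbb Z_{2Q}$. The \emph{cell} of $(w,\sigma)\in W\times\Sigma$ is the set $\pi_w^{-1}(\sigma)$.

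Each point of $U$ lies in the cells of exactly $|W|$ pairs. The second part of the next lemma shows that requiring two common points costs a factor of nearly $Q$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $U$ can be partitioned into $2^k|U|/|\Sigma|$ blocks so that every $\pi_w$ is injective on every block.
\item Let $\mathcal A\subseteq W\times\Sigma$, and suppose that the cells of any two distinct members of $\mathcal A$ have at least two common points. Then $|\mathcal A|=O_k(|W|\log Q/Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), divide $[M]^k$ into $(M/Q)^k=2^k|U|/|\Sigma|$ cubes of side $Q$, and take the product of each with $\mathbb Z_q$. Within a cube, $u\bmod p$ determines $u$ because $p>Q$. The last coordinate of $\pi_w(u,t)$ then determines $t$.

For (ii), write the members of $\mathcal A$ as $(\psi,p,\mathbf r,s)$, with $\mathbf r\in\mathbb Z_{2Q}^k$ and $s\in\mathbb Z_q$. Since their cells intersect, members with the same $\psi$ have the same $s=s(\psi)$, and members with the same $p$ have the same $\mathbf r=\mathbf r(p)$. In particular, a member is determined by $(\psi,p)$. Let $\mathcal D\subseteq\Psi$ be the set of polynomials that occur, and let $\mathcal P(\psi)$ be the set of primes that occur together with $\psi$.

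Let $\psi,\psi'\in\mathcal D$ be distinct. The first coordinate $u$ of a common point of two corresponding cells satisfies
\begin{equation}\label{eq:congruence}
(\psi-\psi')(u)\equiv s(\psi)-s(\psi')\pmod q.
\end{equation}
Any two values of $\psi-\psi'$ on $[M]^k$ differ by at most $4kQM^2<q$. Thus all solutions of~\eqref{eq:congruence} in $[M]^k$ give the same integer value of $\psi-\psi'$, which we call $\Delta(\psi,\psi')$. A point of a cell is determined by its first coordinate. The hypothesis therefore shows that, for each $p\in\mathcal P(\psi)$, there are at least two points $u\in[M]^k$ with
\begin{equation}\label{eq:key}
(\psi-\psi')(u)=\Delta(\psi,\psi')\qquad\text{and}\qquad u\equiv\mathbf r(p)\pmod p.
\end{equation}

Call $\psi\in\mathcal D$ \emph{rich} if $|\mathcal P(\psi)|\ge2k+2$ and, for each $h\in[k]$, some $\psi_h\in\mathcal D\setminus\{\psi\}$ differs from $\psi$ only in the coefficient of $u_h$.

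\smallskip\noindent\emph{No rich polynomial.}
For each $h$, the set $\Psi$ splits into $|\Psi|/(QM)$ classes of polynomials that differ only in the coefficient of $u_h$. Every $\psi\in\mathcal D$ either occurs with at most $2k+1$ primes or is the only element of $\mathcal D$ in one of its $k$ classes. Hence
\[
|\mathcal A|\le(2k+1)|\Psi|+\frac{k|\Psi||\mathcal P|}{QM}=O_k\left(\frac{|W|\log Q}{Q}\right).
\]

\smallskip\noindent\emph{A rich polynomial determines a point.}
Let $\psi$ be rich. Since $\psi-\psi_h$ is a nonzero multiple of $u_h$, the equation $(\psi-\psi_h)(u)=\Delta(\psi,\psi_h)$ fixes the value of $u_h$. Call this value $u_h^*$. It does not depend on $p$, and~\eqref{eq:key} shows that $u^*=(u_1^*,\ldots,u_k^*)$ lies in $[M]^k$ and satisfies $u^*\equiv\mathbf r(p)\pmod p$ for every $p\in\mathcal P(\psi)$.

Now let $\psi'\in\mathcal D\setminus\{\psi\}$. The polynomial $\psi-\psi'$ has integer coefficients, so~\eqref{eq:key} gives
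\[
\Delta(\psi,\psi')\equiv(\psi-\psi')(u^*)\pmod p\qquad\text{for every }p\in\mathcal P(\psi).
\]
The two sides differ by less than $q$, while the product of these primes exceeds $Q^{2k+2}>q$. The two sides are therefore equal. It follows that $s(\psi')-\psi'(u^*)\in\mathbb Z_q$ is the same for all $\psi'\in\mathcal D$. Thus $u^*$ solves~\eqref{eq:congruence} for every pair in $\mathcal D$, and
\[
\Delta(\psi',\psi'')=(\psi'-\psi'')(u^*)\qquad\text{for all distinct }\psi',\psi''\in\mathcal D.
\]

\smallskip\noindent\emph{Tangent pairs.}
Suppose that distinct $\psi',\psi''\in\mathcal D$ have the same gradient at $u^*$, that is, $2\lambda'u^*-\mathbf c'=2\lambda''u^*-\mathbf c''$. Then $\lambda'\ne\lambda''$, and
\[
(\psi'-\psi'')(u)-\Delta(\psi',\psi'')=(\lambda'-\lambda'')\|u-u^*\|^2.
\]
The right side vanishes only at $u^*$, whereas~\eqref{eq:key} provides two zeros. Hence the gradients at $u^*$ are distinct. Their coordinates are integers in $(-QM,2QM)$, so $|\mathcal D|\le(3QM)^k=3^k|\Psi|/Q$. This gives $|\mathcal A|\le|\mathcal D||\mathcal P|\le3^k|W|/Q$.
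\end{proof}

\subsection{The construction for $0<\beta\le1/3$}
Implied constants may now depend on $\beta$. Set
\[
k=\left\lceil\frac{60}{\beta}\right\rceil,\qquad
\tau=\frac{1-5\beta/2}{k^2+k+2},\qquad
Q=\lfloor n^\tau\rfloor,\qquad
\nu=n^{\beta/20}.
\]
Since $1-5\beta/2\ge1/6$ and $k^2+k+2\le(k+1)^2\le(61/\beta)^2$, we have
\begin{equation}\label{eq:tau}
\tau>4\cdot10^{-5}\beta^2.
\end{equation}
Take $U,W,\Sigma$ and the maps $\pi_w$ from Section~\ref{sec:cells}, and put
\[
S=\left\lfloor\frac{n^\beta}{5|\Sigma|}\right\rfloor,\qquad
a=\left\lfloor\frac{n}{2S|W||\Sigma|}\right\rfloor,\qquad
b=\left\lfloor\frac{n}{2S|U|}\right\rfloor.
\]
We have $Q|\Sigma|=O(Q^{3k+2})$ and $(3k+2)\tau<3/k\le\beta/20$. Also,
\[
|W|=Q^{k^2+k+1}|\mathcal P|=n^{1-5\beta/2+o(1)},\qquad
\frac{|W||\Sigma|}{|U|}=2^kQ^{2k+1}|\mathcal P|\le Q|\Sigma|.
\]
Consequently, for large $n$,
\begin{equation}\label{eq:sizes}
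Q|\Sigma|\le\nu,\qquad S\ge\nu^{19},\qquad S|\Sigma|\le\nu^{20},\qquad a=\nu^{30+o(1)},\qquad a\le b\le\nu^{31+o(1)}.
\end{equation}

Since $|U|\ge|\Sigma|$, we have $(a+b)S|\Sigma|\le n$. We can therefore fix $a\times b$ matrices $\xi$ over $\mathbb Z_S$ and $\zeta$ over $\Sigma$ such that the conclusions of Lemma~\ref{lem:section} hold both for $\xi$ and for the matrix $(\xi,\zeta)$ over $\mathbb Z_S\times\Sigma$.

Let $G$ be the bipartite graph with classes
\[
X=[a]\times\mathbb Z_S\times W\times\Sigma,\qquad Y=[b]\times\mathbb Z_S\times U,
\]
in which
\begin{equation}\label{eq:edge}
(i,\alpha,w,\sigma)\sim(j,\gamma,v)\quad\Longleftrightarrow\quad
\xi_{ij}=\alpha+\gamma\ \text{ and }\ \pi_w(v)=\sigma+\zeta_{ij}.
\end{equation}
Each class has at most $n/2$ and at least $(1/2-o(1))n$ vertices. A vertex of $Y$ has exactly one neighbor for each pair $(i,w)$. Hence, for large $n$,
\[
e(G)=\frac{|X||Y|}{S|\Sigma|}=\left(\frac54+o(1)\right)n^{2-\beta}\ge n^{2-\beta}.
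\]

\begin{proposition}\label{prop:construction}
Every strongly $C_6$-connected subgraph $H\subseteq G$ has at most $n^{2-3\beta-\tau+o(1)}$ edges.
\end{proposition}

\begin{proof}
We may assume that $H$ has at least two edges and no isolated vertices. Let $X'\subseteq X$ and $Y'\subseteq Y$ be its classes. Let $I\subseteq[a]$ and $J\subseteq[b]$ be the sets of first coordinates that occur in $X'$ and $Y'$.

\smallskip\noindent\emph{The underlying section.}
By Lemma~\ref{lem:two} and~\eqref{eq:edge}, vertices of $X'$ with the same first coordinate $i$ have the same second coordinate $\alpha_i$. If they also have the same $w$, then they have the same $\sigma$. Thus $X'$ has at most one vertex for each pair $(i,w)$.

Likewise, vertices of $Y'$ with the same first coordinate $j$ have the same second coordinate $\gamma_j$. If $(j,\gamma_j,v)$ and $(j,\gamma_j,v')$ are distinct vertices of $Y'$, then a common neighbor gives $\pi_w(v)=\pi_w(v')$ for some $w$. So $v$ and $v'$ lie in different blocks of Lemma~\ref{lem:cells}(i), and
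\begin{equation}\label{eq:Y}
|Y'|\le\frac{2^kb|U|}{|\Sigma|}.
\end{equation}
Let $B$ be the section of $\xi$ on $I,J$ with labels $\alpha_i,\gamma_j$. Taking first coordinates is a homomorphism from $H$ to $B$. In particular, any two vertices of $I$ have a common neighbor in $B$.

\smallskip\noindent\emph{A single column connects most pairs.}
Our aim is to show that
\begin{equation}\label{eq:X}
|X'|=O\left(\frac{a|W|\log Q}{Q}\right).
\end{equation}
This is immediate if $|I|\le2a/\nu$, so assume that $|I|>2a/\nu$.

Take $J_0$ from Lemma~\ref{lem:section}(iii) with $h=\lceil\nu^3\rceil$. Call $(i,i')\in I^2$ \emph{regular} if $i\ne i'$, each of $i,i'$ has at most one $B$-neighbor in $J_0$, and they have no common $B$-neighbor outside $J_0$. A regular pair has exactly one common neighbor in $B$, and this is the only neighbor of either member in $J_0$. By Lemma~\ref{lem:section}(ii),(iii) and~\eqref{eq:sizes}, the number of irregular pairs is at most
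\[
a+2ah^2\left(\frac{2a}{S}+4L\right)+12\left(\frac{a^2b}{S^2}+\frac{L^2a^2}{h}+L^2b\right)
\le\nu^{-3+o(1)}a^2\le\frac{a^2}{\nu^2}.
\]
Let $I_1$ be the set of $i\in I$ for which $(i,i')$ is irregular for at most $a/\nu$ values of $i'\in I$. Then $|I\setminus I_1|\le a/\nu$. Since $|I|>2a/\nu$, the set $I_1$ is nonempty and any two of its elements have a common regular partner. Therefore all elements of $I_1$ have the same unique neighbor $j_0$ in $J_0$.

\smallskip\noindent\emph{The family of cells.}
For $(w,\sigma)\in W\times\Sigma$, let
\[
I(w,\sigma)=\{i\in I_1:(i,\alpha_i,w,\sigma-\zeta_{ij_0})\in X'\}.
\]
Let $\mathcal A$ consist of the pairs $(w,\sigma)$ with $|I(w,\sigma)|>a/\nu$. Consider distinct $(w,\sigma),(w',\sigma')\in\mathcal A$. Choose any $i\in I(w,\sigma)$. As $i\in I_1$, there is $i'\in I(w',\sigma')$ such that $(i,i')$ is regular. By Lemma~\ref{lem:two}, the vertices
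\[
(i,\alpha_i,w,\sigma-\zeta_{ij_0})\qquad\text{and}\qquad(i',\alpha_{i'},w',\sigma'-\zeta_{i'j_0})
\]
have two common neighbors in $H$. The only common neighbor of $i,i'$ in $B$ is $j_0$, so both have the form $(j_0,\gamma_{j_0},v)$. By~\eqref{eq:edge}, the two points $v$ satisfy $\pi_w(v)=\sigma$ and $\pi_{w'}(v)=\sigma'$. Thus Lemma~\ref{lem:cells}(ii) applies to $\mathcal A$. Moreover,
\[
|X'|\le|I\setminus I_1||W|+\sum_{(w,\sigma)}|I(w,\sigma)|
\le\frac a\nu|W|+a|\mathcal A|+\frac a\nu|W||\Sigma|.
\]
Since $|\Sigma|/\nu\le1/Q$, this proves~\eqref{eq:X}.

\smallskip\noindent\emph{Counting edges.}
For $w\in W$ and $v\in U$, let $X'_w\subseteq X'$ and $Y'_v\subseteq Y'$ consist of the vertices with third coordinates $w$ and $v$, respectively. In each of these sets the first coordinates are distinct. Condition~\eqref{eq:edge} can be written as
\[
(\xi_{ij},\zeta_{ij})=(\alpha,-\sigma)+(\gamma,\pi_w(v)).
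\]
Hence the edges of $G$ between $X'_w$ and $Y'_v$ form a section of $(\xi,\zeta)$. Summing Lemma~\ref{lem:section}(i) over all $w$ and $v$ gives
\begin{equation}\label{eq:edges}
e(H)\le\frac{2|X'||Y'|}{S|\Sigma|}+2L(a+b)|W||U|.
\end{equation}
Put
\[
E=\frac{ab|W||U|}{S|\Sigma|^2}=\frac{|X||Y|}{(S|\Sigma|)^3}=\Theta(n^{2-3\beta}).
\]
By~\eqref{eq:Y} and~\eqref{eq:X}, the first term in~\eqref{eq:edges} is $O(E\log Q/Q)$. By~\eqref{eq:sizes}, the second is at most
\[
\frac{4LS|\Sigma|^2}{a}\,E\le\nu^{-9+o(1)}E\le\frac EQ.
\]
Since $Q=\lfloor n^\tau\rfloor$, the proposition follows.
\end{proof}

\subsection{The range $1/3<\beta<1/2$ and completion of the proof}
In this range a random lift alone suffices. This is the host graph considered by Li~\cite{Li}, and Lemma~\ref{lem:section} yields the sharp bound for it.

\begin{proposition}\label{prop:lift}
If $1/3<\beta<1/2$, then $g_3(n,\lfloor n^{2-\beta}\rfloor)=O_\beta(n^{1-2\beta})$.
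\end{proposition}

\begin{proof}
Put $S=\lfloor n^\beta/5\rfloor$ and $a=\lfloor n/(2S)\rfloor$, so that $a/S=\Theta(n^{1-2\beta})$ and $a=o(S^2)$. Let $\xi$ be a uniformly random $a\times a$ matrix over $\mathbb Z_S$. Put $\kappa=(3\beta-1)/2$ and $K=\lceil4/\kappa\rceil$.

Consider sections with $\max\{|I|,|J|\}=s$, where $1\le s\le n^{-\kappa}S$. For each $s$ there are at most $n^{2s}$ choices of labeled sets. Each gives at least $Ks$ edges with probability at most
\[
\left(\frac{es}{KS}\right)^{Ks}\le n^{-4s}.
\]
We may therefore fix $\xi$ so that every such section has fewer than $Ks$ edges, and so that the conclusions of Lemma~\ref{lem:section} hold for $\xi$ and its transpose.

Let $G$ have two copies of $[a]\times\mathbb Z_S$ as its classes, with $(i,\alpha)\sim(j,\gamma)$ when $\xi_{ij}=\alpha+\gamma$. It has at most $n$ vertices and $a^2S\ge n^{2-\beta}$ edges. Let $H\subseteq G$ be strongly $C_6$-connected, with at least two edges and no isolated vertices. Distinct vertices in one class with the same first coordinate have no common neighbor. By Lemma~\ref{lem:two}, we may thus regard $H$ as a spanning subgraph of a section $B$, with classes $I,J$. By symmetry, assume that $s=|I|\ge|J|$. Any two vertices of $I$ have two common neighbors in $B$.

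We claim that $s=O(n^{1-2\beta})$. We may assume that $s\ge L^{11}$. Take $J_0$ from Lemma~\ref{lem:section}(iii) with $h=\lceil L^3\rceil$. Since $|J|\le s\le a=o(S^2)$, only $o(s^2)$ pairs in $I$ have a common neighbor outside $J_0$. By Lemma~\ref{lem:section}(ii), only $O(h^3L)=o(s)$ vertices of $I$ have three neighbors in $J_0$. Hence some $i\in I$ has at most two neighbors in $J_0$ and shares a neighbor outside $J_0$ with at most $s/2$ vertices of $I$. Each of the remaining vertices of $I\setminus\{i\}$ shares two neighbors in $J_0$ with $i$, necessarily the same two. Lemma~\ref{lem:section}(ii) gives $s/2-1\le2a/S+4L$, proving the claim.

It follows that $s/S=O(n^{-2\kappa})$, so $s\le n^{-\kappa}S$ for large $n$. Therefore $e(H)<Ks=O_\beta(n^{1-2\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Part~(i) follows from Proposition~\ref{prop:construction} and~\eqref{eq:tau}. Proposition~\ref{prop:lift} is the upper bound in part~(ii).

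For the lower bound, consider a graph with $n$ vertices and $\lfloor n^{2-\beta}\rfloor$ edges, and let $d$ be its average degree. By convexity, some two vertices have
\[
t\ge\frac{d(d-1)}{n-1}=(4+o(1))n^{1-2\beta}
\]
common neighbors. The graph therefore contains $K_{2,t}$, which is strongly $C_6$-connected and has $2t$ edges.
\end{proof}

\end{document}
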